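\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathds{1}}
\DeclareMathOperator{\Tr}{Tr}

\title[Optimal geometries in the Kohn--Sham model]{Existence and non-existence of optimal molecular geometries in the Kohn--Sham LDA model}
\author{Claude}
\date{Autonomous unpublished manuscript}

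\begin{document}

\begin{abstract}
We ask whether the energy of a neutral molecule attains its infimum over the nuclear positions, in the extended Kohn--Sham model with the local density approximation. For the standard functionals, we prove that it does for every homonuclear diatomic molecule, and for any number of nuclei whose charges avoid an explicit family of hyperplanes. In full generality the answer is negative: we construct a functional in the usual class and a neutral diatomic molecule, with one non-integer charge, which has no optimal geometry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model and the main results}

This paper is about the existence of molecules in Kohn--Sham theory. We show that the tunnelling effect found in concave fermionic models~\cite{GLN21,GLR25} binds neutral atoms, and we determine how binding can fail.

Let $S$ be a finite set of nuclei, with real charges $z_k>0$ and distinct positions $\by=(y_k)_{k\in S}$ in $\R^3$. We write $Z_A:=\sum_{k\in A}z_k$ for $A\subset S$. An electronic state is a self-adjoint operator $\gamma$ on $L^2(\R^3)$ with $0\le\gamma\le q$ and $\Tr((1-\Delta)\gamma)<\infty$. Here $q=2$ for spin-unpolarized electrons and $q=1$ for spinless ones. With $\rho=\rho_\gamma$ the density of $\gamma$, the energy is
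\begin{equation}\label{eq:energy}
\boxed{\cE(\by,\gamma):=\Tr(-\Delta\gamma)+\int_{\R^3}g(\rho)+U(\by,\rho),}
\end{equation}
where
\[
U(\by,\rho):=\sum_{k<l}\frac{z_kz_l}{|y_k-y_l|}-\sum_k\int_{\R^3}\frac{z_k\,\rho(x)}{|x-y_k|}\rd x+\frac12D(\rho,\rho),
\qquad D(\sigma,\sigma'):=\iint\frac{\rd\sigma(x)\,\rd\sigma'(x')}{|x-x'|}.
\]
The usual factor $\frac12$ in the kinetic energy has been removed by a dilation. Throughout, the exchange-correlation function $g$ satisfies the following conditions.
\begin{itemize}
\item[(G1)] $g\in C^1([0,\infty))$, $g(0)=0$, $g\le0$, $|g'(t)|\le C(1+t^{1/3})$, and $g(t)-Ct^2$ is concave for some $C$.
\item[(G2)] $g'(t)=o(1/|\log t|)$ as $t\to0$. On some interval $[0,t_1]$, $g$ is concave and
\begin{equation}\label{eq:p}
\boxed{g(t)\le-c\,t^p,\qquad\text{with}\quad c>0\quad\text{and}\quad 1<p\le\tfrac43.}
\end{equation}
\end{itemize}
They hold with $p=4/3$ for the Dirac exchange $g(t)=-ct^{4/3}$, alone or with the Vosko--Wilk--Nusair or Perdew--Wang correlation.

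We minimize over both the electrons and the nuclei:
\[
E(S,N):=\inf\left\{\cE(\by,\gamma),\quad \by\in(\R^3)^S,\quad\Tr(\gamma)=N\right\},\qquad E(S):=E(S,Z_S).
\]
A minimizing pair is a \emph{ground state}. The neutral molecule $S$ is \emph{stable} if $E(S)$ has a ground state and
\begin{equation}\label{eq:strict}
E(S)<E(A,n)+E(S\setminus A,Z_S-n)
\end{equation}
for all $A\subset S$ and $0\le n\le Z_S$, except $(A,n)=(\emptyset,0)$ and $(S,Z_S)$. A stable molecule thus has an optimal geometry, and every dissociation costs energy.

\begin{theorem}[Existence]\label{th:existence}
A neutral molecule $S$ is stable in each of the following cases.
\begin{enumerate}
\item It consists of two nuclei with the same charge.
\item No proper non-empty subset $A\subset S$ satisfies $Z_A\in q\N$.
\item The charges are arbitrary, and~\eqref{eq:p} holds for every $p\in(1,\frac43]$.
\end{enumerate}
\end{theorem}

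\begin{theorem}[Non-existence]\label{th:nonexistence}
For every small enough $z>0$, there is a concave function $g$, smooth on $(0,\infty)$, with $-Ct^{1/3}\le g'(t)\le0$ and $g(t)\sim-ct^{4/3}$ as $t\to0$, for which the neutral molecule with charges $(q,z)$ has no ground state.
\end{theorem}

Case (1) includes $\mathrm{H}_2$, $\mathrm{N}_2$ and the noble gas dimers. Case (2) covers almost every choice of charges, for any number of nuclei. When $q=2$, it also covers all diatomic molecules with two odd charges, such as LiH or NaCl. Theorem~\ref{th:nonexistence} shows that the restriction in (2) cannot be dropped. Case (3) does not contain the Dirac exchange, but any $g$ can be brought into it by a modification at arbitrarily low densities (Remark~\ref{rem:modification}).

Our counterexample uses a specially built $g$ and a non-integer charge. For the Dirac exchange and general integer charges, we do not decide stability. We prove that it can fail only by the loss of closed-shell fragments of a very special kind (Theorem~\ref{th:structure}), and that every element has infinitely many stable clusters (Corollary~\ref{cor:clusters}).

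\subsection{What is known about the binding of molecules}

The answer depends on the model.

\medskip
\underline{In Schr\"odinger theory}, neutral molecules always bind. Lieb and Thirring~\cite{LT86} deduced this from the van der Waals attraction, which comes from correlations between the fragments; see also~\cite{MS80}.

\medskip
\underline{In Thomas--Fermi type theories}, there is no binding without a gradient term, by Teller's theorem~\cite{LS77}. With the von Weizs\"acker term, two very dissimilar atoms bind~\cite{BBL81}, in contrast with Theorem~\ref{th:nonexistence}. Catto and Lions~\cite{CL93} treated general neutral molecules in this theory and in Hartree theory. See~\cite{LeB93} for the model with a Dirac term. None of these models has an orthogonality constraint.

\medskip
\underline{In Kohn--Sham theory}, Anantharaman and Canc\`es~\cite{AC09} proved that neutral systems have an electronic minimizer when the nuclei are frozen. A ground state therefore exists exactly when the Born--Oppenheimer surface attains its infimum (see Remark~\ref{rem:frozen}). Behr and Graswald~\cite{BG20} identified the limit of this surface at infinite separation, for homonuclear diatomic molecules. Goto~\cite{Got21} bounded the bond lengths of an optimal geometry from below, assuming that there is one. Its existence is stated there as an open problem, with a positive answer expected. The model of~\cite{Got21} has $q=1$ and real positive charges, and its class of functionals contains those of Theorem~\ref{th:nonexistence}. In that generality, the answer is thus negative. To our knowledge, Theorem~\ref{th:existence} is the first positive result on this problem.

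\subsection{Idea of the proofs}

The key idea comes from Gontier, Lahbabi and Rota Nodari~\cite{GLR25}, who follow Gontier, Lewin and Nazar~\cite{GLN21}. Put two copies of a minimizer at distance $R$, and let its orbitals decay like $\re^{-\kappa|x|}$. Restoring the Pauli principle costs about $\re^{-2\kappa R}$. A concave term $-\rho^p$ gains about $\re^{-p\kappa R}$ where the tails meet, and wins if $p<2$.

For molecules, there are three new difficulties. The Fermi level could vanish, and we exclude this by letting a small electron cloud escape. The Coulomb forces decay only polynomially, and we average them over rotations, as in~\cite{LT86}. Finally, two fragments have different rates $\kappa_A\le\kappa_B$, and tunnelling wins only if $\kappa_A>(p-1)\kappa_B$. When this fails, moving some charge from $A$ to $B$ lowers the energy, unless $B$ has a closed shell.

The counterexample lies in this last regime. The atom $B$ is compact and has a closed shell, and the atom $A$ is very diffuse. Because of the Pauli principle, the electrons of $A$ see $B$ as a repulsive obstacle.

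\section{General properties of the minimization problem}

We allow $S=\emptyset$, and write $J(t):=E(\emptyset,t)$.

\begin{lemma}[General properties]\label{lem:general}~
\begin{enumerate}
\item {\bf(Coercivity).} If $\Tr(\gamma)\le N$, then, with $C$ independent of $\by$ and $\gamma$,
\[
\cE(\by,\gamma)\ge\frac12\Tr(-\Delta\gamma)+\sum_{k<l}\frac{z_kz_l}{|y_k-y_l|}-C.
\]
\item {\bf(Weak binding).} If $A\cap B=\emptyset$, then $E(A\cup B,N+N')\le E(A,N)+E(B,N')$.
\item {\bf(Free clouds).} $J$ is continuous, negative on $(0,\infty)$, and $J(t)\le-ct^{5/3}$ for small $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T:=\Tr(-\Delta\gamma)$. The Hoffmann-Ostenhof inequality $T\ge\int|\nabla\sqrt\rho|^2$, with the Hardy and Sobolev inequalities, gives
\[
\sup_y\int\frac{\rho(x)}{|x-y|}\rd x\le2\sqrt{NT},\qquad\int\rho^{4/3}\le CN^{5/6}T^{1/2}.
\]
Moreover $|g(t)|\le\eta t+C_\eta t^{4/3}$ for every $\eta>0$. This proves (1), and also $J(t)\ge-C(t+t^{5/3})$. For (2), take compactly supported almost minimizers and move them apart.

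For (3), fix a normalized $v\in C_c^\infty$ and test with $t|v_\ell\rangle\langle v_\ell|$, where $v_\ell=\ell^{-3/2}v(\cdot/\ell)$. For $t$ small and $\ell\ge1$,~\eqref{eq:p} gives
\[
J(t)\le Ct\ell^{-2}+Ct^2\ell^{-1}-ct^{4/3}\ell^{-1}.
\]
Taking for $\ell$ a large multiple of $t^{-1/3}$ yields $J(t)\le-ct^{5/3}$. By (2), $J$ is then negative and non-increasing. If $t'<t$, multiplying an almost minimizer by $t'/t$ gives $J(t')\le J(t)+C(1-t'/t)$, locally uniformly in $t$. Continuity follows.
\end{proof}

\begin{lemma}[Dissociation]\label{lem:dissociation}~
\begin{enumerate}
\item For all $S$ and $N$, there are a partition $S=S_1\cup\dots\cup S_m$ and numbers $N_j,t\ge0$ with $\sum_jN_j+t=N$, such that each $E(S_j,N_j)$ has a ground state and
\[
E(S,N)=\sum_{j=1}^mE(S_j,N_j)+J(t).
\]
\item For all $t>0$, there is $t'\in(0,t]$ such that $J(t')$ has a ground state and $J(t)=J(t')+J(t-t')$.
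\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\by^n,\gamma_n)$ be a minimizing sequence. By coercivity, its kinetic energy is bounded and its nuclei do not collide. Along a subsequence, each difference $y_k^n-y_l^n$ converges or tends to infinity. This defines clusters $S_j$ and mutually diverging centres $x_j^n$, with $y_k^n-x_j^n\to y_k$ for $k\in S_j$. After a further extraction, the translates of $\gamma_n$ by $-x_j^n$ converge weakly-$*$ to a state $\gamma^j$ of trace $N_j$. By Rellich's theorem, their densities converge to $\rho_{\gamma^j}$ in $L^r_{\rm loc}$ for $1\le r<3$. Set $t:=N-\sum_jN_j\ge0$.

Fix a large $L$. Take a partition of unity $\chi_0^2+\sum_{j\ge1}\chi_j^2=1$ with gradients $O(1/L)$, where $\chi_j=\chi((\cdot-x_j^n)/L)$ equals $1$ on $B(x_j^n,L)$ and vanishes outside $B(x_j^n,2L)$. We use the IMS formula, and drop the repulsion between different pieces. The attraction between the nuclei of $S_j$ and $(1-\chi_j^2)\rho_n$ is $O(1/L)$. Since $g\le0$,
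\[
\cE(\by^n,\gamma_n)\ge\sum_{j\ge1}\cE\big((y_k^n)_{k\in S_j},\chi_j\gamma_n\chi_j\big)+J\Big(\int\chi_0^2\rho_n\Big)-\frac CL-\sum_{j\ge1}\int_{L\le|x-x_j^n|\le2L}|g(\rho_n)|.
\]
Let $n\to\infty$ and then $L\to\infty$. The kinetic energy is weakly lower semi-continuous and the other terms converge, so
\[
E(S,N)\ge\sum_j\cE\big((y_k)_{k\in S_j},\gamma^j\big)+J(t).
\]
Weak binding forces equality, and shows that each piece is a ground state.

For (2), since $J(t)<0$, the integrals $\int\rho_n^{4/3}$ stay away from zero. By Lions' lemma~\cite{Lio84}, there are points $x^n$ with $\int_{B(x^n,1)}\rho_n\ge c>0$. We repeat the argument with this single centre.
\end{proof}

To a pair $(\by,\gamma)$ we associate its charge distribution, electrostatic potential and mean-field operator:
\[
\mathfrak m:=\sum_kz_k\delta_{y_k}-\rho,\qquad\phi:=\mathfrak m*|x|^{-1},\qquad H:=-\Delta-\phi+g'(\rho).
\]
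The operator $H$ is self-adjoint on $H^2(\R^3)$, with essential spectrum $[0,\infty)$. By (G1), if $\gamma+Q$ is a state, then
\begin{equation}\label{eq:taylor}
\cE(\by,\gamma+Q)\le\cE(\by,\gamma)+\Tr(HQ)+\tfrac12D(\rho_Q,\rho_Q)+C\|\rho_Q\|_2^2.
\end{equation}

\begin{lemma}[The Fermi level is negative]\label{lem:EL}
Let $(\by,\gamma)$ be a ground state of $E(S,N)$, with $N>0$. Then $\gamma=\sum_in_i|u_i\rangle\langle u_i|$ is a finite sum, where $0<n_i\le q$ and the $u_i$ are orthonormal eigenfunctions of $H$. The highest occupied eigenvalue $-\mu$ is negative, and all lower eigenspaces are filled. For every $0<k<\sqrt\mu$,
\begin{equation}\label{eq:decay}
\re^{k|x|}u_i\in L^\infty(\R^3),\qquad\re^{k|x|}\nabla u_i\in L^2(\R^3).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:taylor}, $\gamma$ minimizes $\gamma'\mapsto\Tr(H\gamma')$ among states of trace $N$. Hence $\gamma=q\1(H<\eps_F)+\gamma_F$ for some $\eps_F\le0$, with $\gamma_F$ acting in $\ker(H-\eps_F)$. The first term has finite rank, since its trace is finite.

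Suppose that $\eps_F=0$ and $\gamma_F\ne0$. Let $u$ be an eigenfunction of $\gamma_F$ with positive eigenvalue, and take $Q=-t|u\rangle\langle u|$ in~\eqref{eq:taylor}. For small $t$,
\[
E(S,N)\le E(S,N-t)+J(t)\le E(S,N)+Ct^2-ct^{5/3},
\]
which is absurd. So $\gamma$ has finite rank and $\mu>0$.

The functions $u_i\in H^2$ are H\"older continuous and vanish at infinity. The potential of $H$ therefore vanishes at infinity too, and $\Delta|u_i|\ge k^2|u_i|$ outside a ball. The maximum principle and interior elliptic estimates give~\eqref{eq:decay}.
\end{proof}

We denote by $-\nu$ the lowest negative eigenvalue of $H$ whose eigenspace is not filled, and set $\nu=0$ if there is none. Then $0\le\nu\le\mu$, and
\begin{equation}\label{eq:closed}
\nu<\mu\quad\Longrightarrow\quad\gamma=q\1(H\le-\mu)\quad\text{and}\quad N\in q\N.
\end{equation}
In this case, we say that the ground state has a \emph{closed shell}. We also need the exact decay rate of the density. The proof is in Appendix~\ref{sec:appendix}.

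\begin{lemma}[Decay rate]\label{lem:rate}
For a neutral ground state, the average of $\rho$ over the sphere $\{|x|=r\}$ equals $\re^{-2\sqrt\mu\,r+o(r)}$ as $r\to\infty$.
\end{lemma}

\section{The binding problem}

\subsection{Interaction of two distant fragments}

Let $A$ and $B$ be disjoint, and fix ground states of $E(A,N_A)$ and $E(B,N_B)$. We index their attributes by $A$ and $B$, and set $\kappa:=\sqrt\mu$, with $\kappa=\infty$ for a bare nucleus. We want to show that
\[
\cB:=E(A\cup B,N_A+N_B)-E(A,N_A)-E(B,N_B)
\]
is negative. The exchange gain is measured by
\[
\omega(a,b):=g(a)+g(b)-g(a+b).
\]
On $[0,t_1/2]^2$, concavity makes $\omega$ non-negative and non-decreasing in each variable.

We rotate the fragments by $O_A,O_B\in{\rm SO}(3)$, and then translate $B$ by a vector $X$ of length $R$. We keep the notation $\rho_A,\phi_A,\rho_B$ for the displaced objects, and write $\langle\cdot\rangle$ for the average over $O_B$.

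\begin{lemma}\label{lem:interaction}
Let $0<k<\min(\kappa_A,\kappa_B)$. There is $C$ such that, for $R$ large, all $O_A$, all $|\xi|\le1$, and every measurable set $\Omega$ at distance at least $C$ from $\{0,X\}$,
\begin{equation}\label{eq:interaction}
\cB\le C|\xi|^2+Z_B\phi_A(X+\xi)-N_B\phi_A(X)-\Big\langle\int_\Omega\omega(\rho_A,\rho_B)\Big\rangle+C\re^{-2kR}.
\end{equation}
\end{lemma}

\begin{proof}
We shift the nuclei of $B$, but not its electrons, by $\xi$. Since $\rho_B$ is H\"older continuous, the energy of $B$ is a $C^2$ function of $\xi$. It is minimal at $\xi=0$, so the shift costs at most $C|\xi|^2$. Evaluating~\eqref{eq:energy} at $\gamma_A+\gamma_B$ therefore gives at most
\[
E(A,N_A)+E(B,N_B)+C|\xi|^2+D(\mathfrak m_A,\mathfrak m_B)-\int_{\R^3}\omega(\rho_A,\rho_B).
\]

\underline{\bf Pauli principle.} Let $(u_a)$ be the orbitals of both fragments, $\mathsf n$ the diagonal matrix of their occupations, and $1+\mathsf S$ their Gram matrix. If $u_a$ and $u_b$ belong to different fragments,~\eqref{eq:decay} gives
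\[
\|u_au_b\|_{L^1\cap L^\infty}+|\langle\nabla u_a,\nabla u_b\rangle|\le C\re^{-kR}.
\]
As in~\cite{GLN21,GLR25}, we orthonormalize with $(1+\mathsf S)^{-1/2}$, keeping the occupations. This produces a state $\gamma_A+\gamma_B+Q$ of trace $N_A+N_B$, where $Q=\sum_{a,b}\mathsf Q_{ab}|u_a\rangle\langle u_b|$ and
\[
\mathsf Q=(1+\mathsf S)^{-1/2}\,\mathsf n\,(1+\mathsf S)^{-1/2}-\mathsf n=-\tfrac12(\mathsf S\mathsf n+\mathsf n\mathsf S)+O(\re^{-2kR}).
\]
The matrix $\mathsf S\mathsf n+\mathsf n\mathsf S$ is $O(\re^{-kR})$, and couples only orbitals of different fragments. Hence
\[
|\Tr(-\Delta Q)|+\|\rho_Q\|_{L^1\cap L^\infty}\le C\re^{-2kR}.
\]
The last two terms of~\eqref{eq:energy} are Lipschitz in $\rho$ on bounded subsets of $L^1\cap L^\infty$, uniformly in $\by$. So adding $Q$ changes the energy by $O(\re^{-2kR})$.

\medskip
\underline{\bf Exchange.} Outside two balls of fixed radius around $0$ and $X$, both densities are below $t_1/2$, so $\omega\ge0$. In these balls, $|\omega|\le C\min(\rho_A,\rho_B)\le C\re^{-2kR}$.

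\medskip
\underline{\bf Electrostatics.} By Newton's theorem, the average on $\{|x|=r\}$ of the potential of a measure $\sigma\ge0$ differs from $\sigma(\R^3)/r$ by at most $\sigma(\{|x|>r\})/r$. Let $k<k'<\min(\kappa_A,\kappa_B)$. The averaged potential of $\mathfrak m_B$ is then
\[
\frac{Z_B+O(\re^{-2k'|x-X|})}{|x-X-\xi|}-\frac{N_B+O(\re^{-2k'|x-X|})}{|x-X|}.
\]
Integrating against $\mathfrak m_A$ gives $\langle D(\mathfrak m_A,\mathfrak m_B)\rangle=Z_B\phi_A(X+\xi)-N_B\phi_A(X)+O(\re^{-2kR})$.
\end{proof}

\subsection{Strict binding inequalities}

A ground state \emph{has a multipole} if $\int P\,\rd\mathfrak m\ne0$ for some harmonic polynomial $P$. The first three mechanisms below are classical; compare~\cite{MS80,CL93}.

\begin{proposition}\label{prop:binding}
We have $\cB<0$ in each of the following cases.
\begin{enumerate}
\item {\bf(Ions).} $(Z_A-N_A)(Z_B-N_B)<0$.
\item {\bf(Polarization).} $A$ and $B$ are neutral molecules, and $A$ has a multipole.
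\item {\bf(Charge transfer).} $A$ and $B$ are neutral molecules, and $\mu_A<\nu_B$.
\item {\bf(Tunnelling).} $A$ and $B$ are neutral molecules, and $(p-1)^2\mu_B<\mu_A\le\mu_B$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), take $\xi=0$ and $\Omega=\emptyset$ in~\eqref{eq:interaction}. The right-hand side is $(Z_A-N_A)(Z_B-N_B)/R+O(R^{-2})$.

In case (2), let $\ell$ be the lowest degree of a non-zero multipole. Then $\phi_A(r\be)=Y(\be)r^{-\ell-1}+O(r^{-\ell-2})$ for a spherical harmonic $Y\ne0$, and this expansion can be differentiated in $r$. Choose a unit vector $\be$ with $Y(\be)\ne0$, and take $X=R\be$, $\xi=s\be$ and $\Omega=\emptyset$. We get
\[
\cB\le Cs^2-s(\ell+1)Z_BY(\be)R^{-\ell-2}\big(1+O(R^{-1})\big)+C\re^{-2kR}.
\]
If $s$ is a small positive multiple of $Y(\be)R^{-\ell-2}$, this is at most $-cR^{-2\ell-4}$ for large $R$.

In case (3), remove a mass $t$ from the level $-\mu_A$ of $A$, and add it to the level $-\nu_B$ of $B$. By~\eqref{eq:taylor} and weak binding, $\cB\le t(\mu_A-\nu_B)+Ct^2$, which is negative for small $t$.

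\medskip
We turn to case (4). Let $s_j:=2^{-j}s$. Since $g'(0)=0$, we have the telescoping sum
\[
\sum_{j\ge1}\frac{\omega(s_j,s_j)}{2s_j}=-\frac{g(s)}s\ge cs^{p-1}.
\]
So $\omega(t,t)$ is not $o(t^p)$, and there is a sequence $\tau_n\to0$ with $\omega(\tau_n,\tau_n)\ge c\tau_n^p$. Set
\[
\beta:=\frac{2\kappa_A\kappa_B}{\kappa_A+\kappa_B},\qquad x_R:=\frac{\kappa_B}{\kappa_A+\kappa_B}X,\qquad\Omega:=B(x_R,1).
\]
Then $2\kappa_A|x_R|=2\kappa_B|x_R-X|=\beta R$, so the two tails have the same size on $\Omega$. Our hypothesis $\kappa_A>(p-1)\kappa_B$ means that $p\beta<2\kappa_A$. Fix $k<\kappa_A$ and $0<\eta<\beta$ with $p\beta+(4+p)\eta<2k$, and define $R$ by $\re^{-(\beta+\eta)R}=\tau_n$.

Let $x\in\Omega$, and regard $\rho_A(x)$ as a function of $O_A$. For large $n$, it is at most $\re^{-(\beta-\eta)R}$ by~\eqref{eq:decay}, and its mean is at least $2\tau_n$ by Lemma~\ref{lem:rate}. It therefore exceeds $\tau_n$ on a set of rotations of measure at least $\re^{-2\eta R}$. The same holds for $\rho_B(x)$ as a function of $O_B$. We take $\xi=0$ in~\eqref{eq:interaction}, so that the electrostatic terms cancel, and average over $O_A$. By the monotonicity of $\omega$,
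\[
\cB\le-|\Omega|\,\re^{-4\eta R}\omega(\tau_n,\tau_n)+C\re^{-2kR}\le-c\,\re^{-(p\beta+(4+p)\eta)R}+C\re^{-2kR}.
\]
This is negative for large $n$.
\end{proof}

\subsection{Existence of an optimal geometry}

We can now describe every possible failure of stability.

\begin{theorem}\label{th:structure}
If the neutral molecule $S$ is not stable, it has a partition into $m\ge2$ stable molecules with $E(S)=\sum_{j=1}^mE(S_j)$. For any choice of their ground states, ordered so that $\mu_1\le\dots\le\mu_m$, the following holds.
\begin{itemize}
\item We have $\mu_j\le(p-1)^2\mu_{j+1}\le\mu_{j+1}/9$ for $1\le j<m$.
\item For $j\ge2$, we have $\nu_j\le\mu_1$. In particular, $S_j$ has a closed shell and $Z_{S_j}\in q\N$.
\item None of the fragments has a multipole.
\end{itemize}
\end{theorem}

\begin{proof}
If $E(S)$ has no ground state, apply Lemma~\ref{lem:dissociation} to it. If there is equality in~\eqref{eq:strict}, apply the lemma to both terms, and merge the free clouds by weak binding. In both cases,
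\[
E(S)=\sum_{j=1}^mE(S_j,N_j)+J(t),\qquad(m,t)\ne(1,0),
\]
where each $E(S_j,N_j)$ has a ground state. By weak binding, $\cB=0$ for any two pieces of such a decomposition.

If $t>0$, some fragment has $N_j<Z_{S_j}$. It binds with the cloud of mass $t'$ given by Lemma~\ref{lem:dissociation}(2), by Proposition~\ref{prop:binding}(1). So $t=0$ and $m\ge2$. If one fragment were charged, two would have opposite charges, and they would bind. So all fragments are neutral.

Take a decomposition $E(S)=\sum_jE(S_j)$ with $m$ maximal. By what we just proved, each $S_j$ is stable. The three assertions follow from cases (4), (3) and (2) of Proposition~\ref{prop:binding}, together with~\eqref{eq:closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:existence}]
Suppose that $S$ is not stable, and apply Theorem~\ref{th:structure}. In case (1), we may give the two atoms the same ground state, so that $\mu_1=\mu_2>0$. This contradicts the first assertion. Case (2) contradicts $Z_{S_2}\in q\N$. In case (3), letting $p\to1$ gives $\mu_1=0$, which contradicts Lemma~\ref{lem:EL}.
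\end{proof}

\begin{remark}\label{rem:modification}
Let $0<\eta<t_1$. The mean of $g'$ on $[0,\eta]$ lies strictly between $g'(\eta)$ and $0$. We can thus replace $g'$ there by a continuous non-increasing function with the same mean and end values, equal to $-|\log t|^{-2}$ near $0$. The new $g$ is unchanged on $[\eta,\infty)$, and it makes every neutral molecule stable.
\end{remark}

\begin{remark}\label{rem:frozen}
The proof that $t=0$ also works with frozen nuclei. It recovers the existence theorem of~\cite{AC09} for neutral systems, for all real charges.
\end{remark}

\begin{corollary}\label{cor:clusters}~
\begin{enumerate}
\item For every $z>0$ and $M\ge1$, the molecule made of $n$ nuclei of charge $z$ is stable for at least $\log_2(M+1)$ values of $n\le M$.
\item If the charges are integers, then $m\le C\log(2Z_S)$ in Theorem~\ref{th:structure}, with $C$ depending only on $g$.
\end{enumerate}
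\end{corollary}

\begin{proof}
Two fragments in Theorem~\ref{th:structure} never have the same list of charges, since they could be given the same ground state. So every integer up to $M$ is a sum of distinct stable sizes, and (1) follows by counting subsets.

For (2), let $Z:=Z_S$. An occupied orbital of any fragment satisfies
\[
0>\langle u,Hu\rangle\ge\|\nabla u\|_2^2-CZ\|\nabla u\|_2-C.
\]
Hence $\|\nabla u\|_2\le CZ$ and $\mu_m\le CZ^2$. The highest occupied level of $S_1$ carries a positive integer mass. Removing from it a small mass $t$, proportionally to the occupations, we obtain $ct^{5/3}\le t\mu_1+CZ^3t^2$ as in Lemma~\ref{lem:EL}. With $t$ a small multiple of $Z^{-9}$, this gives $\mu_1\ge cZ^{-6}$. Therefore $9^{m-1}\le CZ^8$.
\end{proof}

\section{A molecule which does not bind}

This section proves Theorem~\ref{th:nonexistence}. We write $B_r:=B(0,r)$.

\subsection{Choice of the functional}

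Let $f$ be convex and Lipschitz on $[0,\infty)$, with $f(t)=o(t)$ at $0$. We use the problem without Coulomb forces,
\[
I_f(m):=\inf\left\{\cI_f(v),\ v\in H^1(\R^3),\ \|v\|_2^2=m\right\},\qquad\cI_f(v):=\int|\nabla v|^2-\int f(|v|^2).
\]

\begin{lemma}\label{lem:free}
If $I_f(m)<0$, minimizing sequences are relatively compact in $H^1$ up to translations. Every non-negative minimizer is radial and strictly decreasing around some point.
\end{lemma}

\begin{proof}
Compactness is the standard argument of~\cite{Lio84}. Negativity excludes vanishing. The dilation $v(s^{-1/3}\cdot)$ gives $I_f(sm')<sI_f(m')$ whenever $s>1$ and $I_f(m')<0$, which excludes dichotomy.

If $v\ge0$ is a minimizer, so is its symmetric decreasing rearrangement $v^*$, and $\|\nabla v\|_2=\|\nabla v^*\|_2$. By convexity of $f$, $v^*$ is the ground state of $-\Delta-f'((v^*)^2)$, with negative energy. This potential is radial and monotone, so the radial equation gives $\nabla v^*\ne0$ away from the origin. Under this condition, equality of the Dirichlet integrals forces $v$ to be a translate of $v^*$~\cite{BZ88}.
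\end{proof}

\begin{lemma}[A square well]\label{lem:well}~
\begin{enumerate}
\item There is $t_0>0$ such that $f_0(t):=(t-t_0)_+$ satisfies $I_{f_0}(q)<0$, and $\{v^2\ge t_0\}$ is a ball of radius less than $3$ for every minimizer $v\ge0$.
\item There are $K>3$, $\vartheta<1$ and a closed hyperplane of $H^1(B_K)$ on which $\int_{B_3}|\eta|^2\le\vartheta\int_{B_K}|\nabla\eta|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $-\Delta-\1_{B_r}$ is non-negative for $r\le\pi/2$. For $r=r(\theta):=\theta/\sin\theta$ with $\theta\in(\pi/2,\pi)$, its lowest eigenvalue is $-\cos^2\theta$. Define $\theta_0$ by $\sin^2\theta_0=3/5$, so that $r(\theta_0)=2.91\ldots$. The function $\cos^2\theta\sin^3\theta$ is critical at $\theta_0$ and decreases afterwards. Hence $\cos^2\theta/r(\theta)^3$ has a negative derivative on $[\theta_0,\pi)$. We choose $t_0:=q\cos^2\theta_0/|B_{r(\theta_0)}|$. Then
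\[
-q\cos^2\theta+t_0|B_{r(\theta)}|
\]
is non-negative for $\theta\ge\theta_0$, and negative just below $\theta_0$. Now $f_0(v^2)\ge(v^2-t_0)\1_{B_r}$, with equality if $B_r=\{v^2>t_0\}$. The inequality gives $I_{f_0}(q)<0$. The case of equality then gives $r<r(\theta_0)$ for a minimizer.

For (2), it suffices to show that the second Neumann eigenvalue of $-\Delta-\1_{B_3}$ on $B_K$ is positive. The regular radial solution at zero energy is $\sin r/r$ for $r\le3$, and $\cos3+(\sin3-3\cos3)/r$ for $r\ge3$. Its derivative is negative on $(0,\infty)$. By Sturm's theorem, the second radial Neumann eigenvalue is positive.

In angular momentum one, the solution is the spherical Bessel function $j_1(r)>0$ for $r\le3$, and $ar+br^{-2}$ for $r\ge3$. Here $3a=j_1'(3)+\frac23j_1(3)=\frac13\sin3>0$. This solution is positive, and has a positive derivative at $K$ if $K$ is large. So all non-radial Neumann eigenvalues are positive.
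\end{proof}

Let $\zeta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define $\Theta$ by $\Theta(0)=0$ and $\Theta'(s)=s^{1/3}/(1+s^{1/3})$. For small $z$, we set
\[
\boxed{L:=(\log z)^2,\qquad f_1(t):=\int_0^t\zeta\Big(\frac{s-t_0}z\Big)\rd s,\qquad f_2(t):=\frac z{L^5}\,\Theta\Big(\frac{L^3t}z\Big),\qquad f:=f_1+f_2.}
\]
The term $f_1$ binds a mass $q$ at scale $1$, and $f_2$ binds a mass $z$ at scale $L$. We have $0\le f_0(t)-f_1(t)\le zt/t_0$ and $0\le f_2'\le L^{-2}$. Since $f_2'$ is concave, it is subadditive, and
\begin{equation}\label{eq:cross}
f_2(a+b)\le f_2(a)+f_2(b)+f_2'(a)\,b.
\end{equation}
We take $g(t):=-\eps^{-5}f(\eps^3t)$, with $0<\eps\le z^2$. This function has the properties listed in Theorem~\ref{th:nonexistence}. After a dilation by $\eps$ and a multiplication by $\eps^2$, the energy becomes
\[
\cE(\by,\gamma)=\Tr(-\Delta\gamma)-\int f(\rho)+\eps\,U(\by,\rho).
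\]
The nuclei have charges $z_A=z$ and $z_B=q$, and $E_A,E_B$ denote the rescaled energies of the neutral atoms. We assume from now on that $(\by,\gamma)$ is a ground state, so that
\begin{equation}\label{eq:assumption}
\cE(\by,\gamma)\le E_A+E_B.
\end{equation}
The constants $c,C,k$ do not depend on $z$, $\eps$ or the ground state. The symbol $o(\cdot)$ refers to $z\to0$, uniformly in the other data. Our compactness arguments apply to an arbitrary sequence with $z\to0$, which gives this uniformity.

\subsection{The Pauli repulsion}

We split the mean-field operator as
\[
H=H_0-W,\qquad W:=f_1'(\rho),\qquad H_0:=-\Delta-V_0,\qquad V_0:=f_2'(\rho)+\eps\phi.
\]
Although $W$ is attractive, the second eigenvalue of $H$ lies above the first eigenvalue of $H_0$.

\begin{lemma}\label{lem:pauli}
For $z$ small, the following holds after a translation.
\begin{enumerate}
\item We have $0\le W\le\1_{B_3}$ and $\gamma=q|u\rangle\langle u|+\gamma_A$. Here $u$ is the first eigenfunction of $H$, and $c\re^{-C|x|}\le u\le C\re^{-k|x|}$. The state $\gamma_A$ has trace $z$, and acts in the eigenspace of the second eigenvalue $\lambda_2<0$.
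\item $H_0$ has a normalized ground state $w>0$, with eigenvalue $\lambda_0\in[-CL^{-2},\lambda_2]$, and
\begin{equation}\label{eq:harnack}
w(x)\le C\re^{C|x-x'|/L}w(x'),\qquad\|w\|_\infty^2\le CL^{-3}.
\end{equation}
\item With $\delta:=\lambda_2-\lambda_0$, every normalized $\psi\in\ker(H-\lambda_2)$ satisfies
\begin{equation}\label{eq:Q}
\cQ(\psi):=\langle\psi,(H_0-\lambda_0)\psi\rangle+\int_{B_3}|\psi|^2\le C\delta.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:assumption} and the Hoffmann-Ostenhof inequality, $\cI_{f_0}(\sqrt\rho)\le I_{f_0}(q)+o(1)$. So, up to a translation and a subsequence, $\sqrt\rho$ converges in $H^1$ to a radial minimizer $v$. The occupied orbitals are bounded in $H^2$, so $\rho$ is bounded in $C^{0,1/2}$ and converges uniformly. Lemma~\ref{lem:well}(1) gives $W\le\1_{B_3}$. Moreover $W\to\1(v^2>t_0)$ almost everywhere, and testing with $v$ shows that the first eigenvalue of $H$ satisfies $\lambda_1\le-c$. The bounds on $u$ follow from Agmon's estimate and Harnack's inequality, for which we refer to~\cite{Sim82}.

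Let $\lambda_0:=\inf\sigma(H_0)\in[-CL^{-2},0]$. By the Allegretto--Piepenbrink theorem~\cite[Section C.8]{Sim82}, the equation $H_0w=\lambda_0w$ has a positive solution. In the variable $x/L$, its potential is bounded in $L^2$ on unit balls, uniformly. The Harnack and H\"older estimates thus give the first bound in~\eqref{eq:harnack}, and $w=(1+o(1))w(0)$ on $B_K$.

For $\chi\in H^1(\R^3)$, the ground state representation gives
\[
\langle\chi,(H_0-\lambda_0)\chi\rangle\ge\int_{B_K}w^2|\nabla(\chi/w)|^2.
\]
If $\chi/w$ lies in the hyperplane of Lemma~\ref{lem:well}(2), it follows that $\int_{B_3}|\chi|^2\le(\vartheta+o(1))\langle\chi,(H_0-\lambda_0)\chi\rangle$. Therefore
\begin{equation}\label{eq:hyperplane}
\langle\chi,(H-\lambda_0)\chi\rangle\ge c\,\cQ(\chi)\ge0\qquad\text{on a hyperplane of }H^1(\R^3).
\end{equation}
By the min-max principle, $\lambda_2\ge\lambda_0$. Lemma~\ref{lem:EL} gives the form of $\gamma$ and $\lambda_2<0$. Hence $\lambda_0<0$, and we may take for $w$ the normalized ground state. The second bound in~\eqref{eq:harnack} follows from the first.

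Since $\lambda_0-\lambda_1\ge c$, the function $u$ is not in the hyperplane of~\eqref{eq:hyperplane}. So $\psi+su$ is in it for some $s$, and
\[
\delta-|s|^2(\lambda_0-\lambda_1)\ge c\,\cQ(\psi+su).
\]
Thus $|s|^2+\cQ(\psi+su)\le C\delta$. As $\cQ(u)\le C$, this proves~\eqref{eq:Q}.
\end{proof}

We write $\rho_B:=qu^2$ and $\rho_A:=\rho_{\gamma_A}$. Since $|\log z|=\sqrt L$, the decay of $u$ gives
\begin{equation}\label{eq:shallow}
0\le f_2'(\rho_B(x))\le L^{-2}\min\big(1,\re^{C\sqrt L-c|x|}\big).
\end{equation}

We now compare the molecule with two separated atoms. Let $\sigma_A:=zw^2$ and $\sigma_B:=\rho_B$. For $j\in\{A,B\}$, let $\sigma_j^*$ be the symmetric decreasing rearrangement of $\sigma_j$ around $y_j$, and let $\phi_j^*$ be the potential of $z_j\delta_{y_j}-\sigma_j^*$. By Newton's theorem, $\phi_j^*$ is non-negative, radial and decreasing around $y_j$. We set
\[
\cR:=\frac1z\left(\int\phi_B^*\sigma_A+\int\phi_A^*\sigma_B\right).
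\]
Since $\phi_j^*\le z_j/|x-y_j|$, we have $\cR\le C$.

\begin{lemma}\label{lem:comparison}
We have
\begin{equation}\label{eq:comparison}
\delta\le o(1)\,w(0)^2+\frac\eps{2z}D(\sigma_A-\rho_A,\sigma_A-\rho_A)+\eps\cR.
\end{equation}
\end{lemma}

\begin{proof}
Consider
\[
\widetilde\cE:=q\|\nabla u\|_2^2+z\|\nabla w\|_2^2-\int f_1(\sigma_B)-\int f_2(\sigma_A+\sigma_B)+\eps\,U(\by,\sigma_A+\sigma_B).
\]
We expand the last three terms around $\rho$. The functions $f_1,f_2$ are convex and $U$ is quadratic. Together with the change in kinetic energy, the linear terms add up to $z\langle w,H_0w\rangle-\Tr(H\gamma_A)=-z\delta$. Hence
\begin{equation}\label{eq:upper}
\widetilde\cE\le\cE(\by,\gamma)-z\delta+\frac\eps2D(\sigma_A-\rho_A,\sigma_A-\rho_A).
\end{equation}
By~\eqref{eq:harnack} and~\eqref{eq:shallow}, $\int f_2'(\rho_B)w^2\le CL^{-1/2}w(0)^2$. With~\eqref{eq:cross}, this gives
\begin{equation}\label{eq:lower}
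\widetilde\cE\ge\cI_f(\sqrt{\sigma_A})+\cI_f(\sqrt{\sigma_B})+\eps\,U(\by,\sigma_A+\sigma_B)-o(1)\,zw(0)^2.
\end{equation}
The convex function $U(\by,\cdot)$ lies above its tangent at $\sigma_A^*+\sigma_B^*$, that is,
\[
U(\by,\sigma_A+\sigma_B)\ge\sum_j\Big(U(y_j,\sigma_j^*)+\int\phi_j^*(\sigma_j^*-\sigma_j)\Big)+z\phi_B^*(y_A)+\int\phi_A^*\sigma_B^*-z\cR.
\]
By the Hardy--Littlewood rearrangement inequality, the right-hand side is at least $\sum_jU(y_j,\sigma_j^*)-z\cR$. By the P\'olya--Szeg\H{o} inequality, $\cI_f(\sqrt{\sigma_j})+\eps U(y_j,\sigma_j^*)\ge E_j$. So
\[
\widetilde\cE\ge E_A+E_B-o(1)\,zw(0)^2-\eps z\cR,
\]
and we conclude with~\eqref{eq:upper} and~\eqref{eq:assumption}.
\end{proof}

\subsection{The limit $z\to0$}

We show next that the remaining electrons form a single cloud of size $L$.

\begin{lemma}\label{lem:cloud}
For $z$ small, $\gamma_A=z|\psi\rangle\langle\psi|$ has rank one, and $\kappa:=\sqrt{-\lambda_0}$ lies in $[c/L,C/L]$. There is $X\in\R^3$ with
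\begin{equation}\label{eq:agmon}
\|\re^{c|x-X|/L}w\|_2+\|\re^{c|x-X|/L}\psi\|_2\le C.
\end{equation}
Finally,
\begin{equation}\label{eq:key}
\boxed{w(0)^2\le C\eps\,\cR.}
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:comparison} and~\eqref{eq:harnack}, $\delta=o(L^{-3})$. Then~\eqref{eq:Q} gives $\int W\rho_A=o(zL^{-2})$ and $\Tr(-\Delta\gamma_A)\le CzL^{-2}$. By~\eqref{eq:shallow} and Sobolev's inequality,
\[
\int f_2'(\rho_B)\rho_A\le\|f_2'(\rho_B)\|_{3/2}\|\rho_A\|_3\le CzL^{-3}.
\]
Using $f_1(\rho)\le f_1(\rho_B)+W\rho_A$,~\eqref{eq:cross} and $\eps\le z^2$, we obtain
\[
\cE(\by,\gamma)\ge\cI_f(\sqrt{\rho_B})+\cI_{f_2}(\sqrt{\rho_A})-o(zL^{-2}).
\]
On the other hand, $E_B\le\cI_f(\sqrt{\rho_B})+C\eps$ and $E_A\le zL^{-2}I_\Theta(1)+C\eps$. By~\eqref{eq:assumption}, the square roots of $z^{-1}L^3\rho_A(L\,\cdot)$ form a minimizing sequence for $I_\Theta(1)$. This infimum is negative, because $\Theta(s)\sim\frac34s^{4/3}$ at $0$. By Lemma~\ref{lem:free}, for suitable $X$ and along a subsequence, $z^{-1}L^3\rho_A(X+L\,\cdot)\to v^2$ in $L^1$, with $v$ a minimizer.

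We have $|\Theta'(a)-\Theta'(b)|\le|a-b|^{1/3}$ and $0\le f_2'(\rho)-f_2'(\rho_A)\le f_2'(\rho_B)$. With~\eqref{eq:shallow}, this shows that $L^2f_2'(\rho)(X+L\,\cdot)\to\Theta'(v^2)$ in $L^3$. The rescaled Coulomb term is $O(\eps L)$ as a form on $H^1$. Hence
\begin{equation}\label{eq:form}
L^2V_0(X+L\,\cdot)\longrightarrow\Theta'(v^2)\quad\text{in the norm of quadratic forms on }H^1.
\end{equation}
The lowest eigenvalue of $-\Delta-\Theta'(v^2)$ is at most $I_\Theta(1)<0$, so it is simple and isolated. This gives the bounds on $\kappa$, and
\[
\langle\chi,(H_0-\lambda_0)\chi\rangle\ge c\left(\|\nabla\chi\|_2^2+L^{-2}\|\chi\|_2^2\right)\qquad\text{for all }\chi\perp w.
\]
Write a normalized $\psi\in\ker(H-\lambda_2)$ as $\alpha w+\chi$, with $\chi\perp w$ and, after a change of phase, $\alpha\ge0$. By~\eqref{eq:Q}, $\|\nabla\chi\|_2^2\le C\delta$ and $\|\chi\|_2^2\le CL^2\delta=o(1)$. No such $\psi$ is orthogonal to $w$, so $\lambda_2$ is simple. By Sobolev's inequality and~\eqref{eq:Q},
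\[
w(0)^2\le C\int_{B_3}\left(|\psi|^2+|\chi|^2\right)\le C\delta.
\]
Also $D(\sigma_A-\rho_A,\sigma_A-\rho_A)\le Cz^2\|\psi-w\|_2^2\le Cz^2L^2\delta$. So~\eqref{eq:comparison} becomes $\delta\le o(1)\delta+\eps\cR$, which proves~\eqref{eq:key}.

By~\eqref{eq:form}, $H_0-\lambda\ge cL^{-2}-CL^{-2}\1_{B(X,CL)}$ for $\lambda\in\{\lambda_0,\lambda_2\}$. Agmon's estimate then gives~\eqref{eq:agmon} for $w$. For $\psi$, the equation is $(H_0-\lambda_2)\psi=W\psi$, and there is one more term to bound. Testing this equation with $w$ gives $\alpha\delta=-\int W\psi w\le C\sqrt\delta\,w(0)$, so $\delta\le Cw(0)^2$. The additional term is thus
\[
\int W\re^{2c|x-X|/L}|\psi|^2\le C\re^{2c|X|/L}w(0)^2\le C,
\]
by the estimate for $w$.
\end{proof}

\subsection{The limit $\eps\to0$}

\begin{proof}[Proof of Theorem~\ref{th:nonexistence}]
Fix a small $z$, and assume that ground states exist along a sequence $\eps\to0$. Constants $c_z,C_z$ may depend on $z$, but not on $\eps$. We prove that $\cR\le C_zw(0)^2$ along a subsequence. Since $w(0)>0$, this contradicts~\eqref{eq:key}.

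By~\eqref{eq:key}, $w(0)^2\le C\eps$. Since $w(X)\ge c_z$ by~\eqref{eq:agmon} and~\eqref{eq:harnack}, we have $R:=|X|\to\infty$. Combining~\eqref{eq:assumption},~\eqref{eq:upper} and~\eqref{eq:lower} with $E_A\le\cI_f(\sqrt{\sigma_A})+C\eps$ and $E_B\le I_f(q)+C\eps$, we get $\cI_f(\sqrt{\rho_B})\le I_f(q)+C\eps$. As $I_f(q)<0$, Lemma~\ref{lem:free} shows that a subsequence of $\rho_B$ converges to a density which is radial around some point $x_0$. Lemma~\ref{lem:pauli}(1) gives $|x_0|\le C$.

\medskip
\underline{\bf Each nucleus stays in its own cloud.} Let $\Phi(|x-x_0|)$ be the Coulomb potential of the limit density. The function $\Phi$ is bounded and Lipschitz, uniformly in $z$. The lower bound on $u$ gives
\[
\Phi(0)-\Phi(s)\ge c\min(s^2,1),\qquad\frac qr-\Phi(r)\ge c\,\re^{-Cr}.
\]
We claim that, for all $r,s\ge0$,
\begin{equation}\label{eq:polarization}
q\big(\Phi(0)-\Phi(s)\big)+z\Big(\frac q{r+s}-\Phi(r)\Big)\ge-C\frac{z^2}{L^2}.
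\end{equation}
If $s\ge C_1\sqrt z$ with $C_1$ large, the first term dominates and the sum is positive. Let $s\le C_1\sqrt z$. If $r\le c_1|\log z|$ with $c_1$ small, the second bracket is at least $c\re^{-C(r+s)}-Cs>0$. Otherwise $r^2\ge c_1^2L$, and the left-hand side is at least $cs^2-qzs/r^2\ge-Cz^2/L^2$. This proves the claim.

The positions of the nuclei minimize
\[
\cV(y_A,y_B):=\frac{qz}{|y_A-y_B|}-q\,(\rho*|x|^{-1})(y_B)-z\,(\rho*|x|^{-1})(y_A).
\]
Testing with $(X,x_0)$ and using~\eqref{eq:agmon}, we find $\limsup\cV(y_A,y_B)\le-q\Phi(0)-cz^2/L$. If $|y_B|\to\infty$ along a subsequence, then $\liminf\cV\ge-Cz$, which is too large. So $y_B$ is bounded. If $|y_A-X|\to\infty$, we use~\eqref{eq:polarization} with $r=|y_A-x_0|$ and $s=|y_B-x_0|$. It gives $\liminf\cV\ge-q\Phi(0)-Cz^2/L^2$, again too large. Hence
\[
|y_B|+|y_A-X|\le C_z.
\]
By~\eqref{eq:agmon} and elliptic estimates, $\rho_A\le C_z\re^{-c_z|x-X|}$. Each nucleus is thus screened by an exponentially localized cloud of the same charge, so
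\begin{equation}\label{eq:dipole}
|\phi(x)|\le C_z\sum_{j\in\{A,B\}}\frac1{|x-y_j|(1+|x-y_j|)}.
\end{equation}

\medskip
\underline{\bf Sharp decay of $w$.} Let $G(x):=\re^{-\kappa|x|}/(4\pi|x|)$. Following the ``3G'' method~\cite{CZ95}, set
\[
\|V\|_*:=\sup_{x\ne x'}\frac1{G(x-x')}\int G(x-y)|V(y)|G(y-x')\,\rd y.
\]
The triangle inequality gives
\begin{equation}\label{eq:kato}
\|V\|_*\le\frac1{2\pi}\sup_x\int\frac{|V(y)|}{|x-y|}\rd y.
\end{equation}
We also have $\|(1+|\cdot-y_j|)^{-2}\|_*\le1/\kappa$. Indeed, with $r_1=|y-x|$, $r_2=|y-x'|$ and $d=|x-x'|$, the volume element is $d^{-1}r_1r_2\,\rd r_1\rd r_2\rd\varphi$. The quotient is therefore at most
\[
\frac12\iint_{r_1+r_2\ge d}\frac{\re^{-\kappa(r_1+r_2-d)}}{\big(1+\big|r_1-|x-y_j|\big|\big)^2}\,\rd r_1\rd r_2\le\frac1\kappa.
\]
With~\eqref{eq:dipole}, these two bounds give $\|\phi\|_*\le C_z$.

Write $V_0=V_1+V_2$, with $V_1:=f_2'(\rho)\1_{B(X,\Lambda)}\ge0$. Then
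\[
|V_2|\le f_2'(\rho_B)+f_2'(\rho_A)\1_{B(X,\Lambda)^c}+\eps|\phi|.
\]
By~\eqref{eq:kato} and~\eqref{eq:shallow}, the first term has norm $O(1/L)$. The second is small if $\Lambda=\Lambda(z)$ is large. So $\|V_2\|_*\le1/4$ for small $\eps$, and similarly $\|G*|V_2|\|_\infty\le1/4$. We may thus iterate the equation
\[
w=w_1+G*(V_2w),\qquad w_1:=G*(V_1w).
\]
Since $G*(|V_2|w_1)\le w_1/4$, we get $\frac23w_1\le w\le\frac43w_1$. The function $V_1w\ge0$ is bounded and supported in $B(X,\Lambda)$. Its integral is at least $c_z$, because $\|w_1\|_2\ge3/4$. Hence
\begin{equation}\label{eq:sharp}
c_z\frac{\re^{-\kappa|x-X|}}{1+|x-X|}\le w(x)\le C_z\frac{\re^{-\kappa|x-X|}}{1+|x-X|}.
\end{equation}

\medskip
\underline{\bf Conclusion.} Radial decreasing upper bounds are preserved by rearrangement. With $r=|x-y_A|$, we deduce from~\eqref{eq:sharp} that
\[
\phi_A^*(x)=\int_{|y|>r}\Big(\frac1r-\frac1{|y|}\Big)\sigma_A^*(y_A+y)\,\rd y\le C_z\frac{\re^{-2\kappa r}}{r^2}.
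\]
Since $\sigma_B\le C\re^{-2k|x|}$ and $\kappa\le k/2$, this gives
\[
\int\phi_A^*\sigma_B\le C_zR^{-2}\re^{-2\kappa R}\le C_zw(0)^2.
\]
In the same way, $\phi_B^*\le C\re^{-k|x-y_B|}/|x-y_B|$, and~\eqref{eq:harnack} gives $\int\phi_B^*\sigma_A\le C_zw(0)^2$. So $\cR\le C_zw(0)^2$, which is the desired contradiction. There is therefore no ground state for small $\eps$.
\end{proof}

\appendix

\section{Asymptotics of the density}\label{sec:appendix}

We prove Lemma~\ref{lem:rate}. Lower bounds of this kind are classical~\cite{FHHH82}. For completeness, we give a short argument with a frequency function in the style of Almgren; see~\cite{GL86}.

The upper bound is~\eqref{eq:decay}. For the lower bound, let $\kappa=\sqrt\mu$ and $V=-\phi+g'(\rho)$. Neutrality gives $\phi=O(|x|^{-2})$. By~\eqref{eq:decay} and (G2), $g'(\rho)=o(1/|x|)$. So $V=o(1/|x|)$.

Let $u\ne0$ be the real or imaginary part of an occupied orbital at the level $-\mu$, so that $\rho\ge cu^2$. The function $v(r):=ru(r\,\cdot)$, with values in $L^2(\mathbb S^2)$, solves
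\[
v''=(-r^{-2}\Delta_{\mathbb S^2}+\kappa^2+V)v.
\]
With norms and scalar products in $L^2(\mathbb S^2)$, set
\[
P:=\|v\|^2,\qquad I:=-\langle v,v'\rangle=-\tfrac12P',\qquad a:=r^{-2}\|\nabla_{\mathbb S^2}v\|^2,
\]
\[
e:=\|v'\|^2+a+\kappa^2P,\qquad F:=\|v'\|^2-a-\kappa^2P.
\]
Since $u\in H^2$, for almost every large $r$ we have
\[
I'=-e-\langle v,Vv\rangle,\qquad(rF)'=e-2\kappa^2P+2r\langle v',Vv\rangle.
\]
Both terms containing $V$ are $o(e)$. Integrating up to infinity, where~\eqref{eq:decay} removes the boundary terms, gives
\[
I=(1+o(1))\int_r^\infty e,\qquad rF=-(1+o(1))I+2\kappa^2\int_r^\infty P.
\]
By unique continuation, $u$ does not vanish identically outside any ball. So $I>0$ and $P>0$ for large $r$, and we can define $n:=I/P=-P'/(2P)$.

Since $e\ge-\kappa P'$, we have $n\ge\kappa-o(1)$. This implies $\int_r^\infty P\le(1+o(1))P/(2\kappa)$. Next, $-e=F-2\|v'\|^2$, and $I^2\le P\|v'\|^2$ by the Cauchy--Schwarz inequality. Therefore
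\[
rn'=r\Big(\frac{I'}P+\frac{2I^2}{P^2}\Big)\le\frac{rF}P+o(1)\le-(1+o(1))\,n+\kappa+o(1).
\]
As $\int^\infty\rd r/r=\infty$, this forces $\limsup n\le\kappa$. Hence $n\to\kappa$, and $P(r)=\re^{-2\kappa r+o(r)}$. \qed

\end{document}
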